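# Packed Compressed Index with Deterministic Construction in Optimal Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s$ be a string of length $n$ over an alphabet of size $\sigma\le n^{O(1)}$, with string complexity $\delta$. Put $\alpha=\log_\sigma n$ and $\rho=2+\frac{n}{\delta\alpha}$. We present an index of optimal size, $O(\delta\log\rho)$ words, that finds all $\mathrm{occ}$ occurrences of a packed pattern of length $m$ in $O(m/\alpha+(\mathrm{occ}+1)\log_\rho^\epsilon n)$ time, for any fixed $\epsilon>0$. The index is built deterministically in one pass over $s$, in $O(\delta\log\rho)$ working space and $O(n/\alpha+\delta\log\rho\sqrt{\log n})$ time. This proves a conjecture of Kosolobov (CPM 2026) for all $\delta$, with the conjectured factor $\log^\epsilon n$ lowered to $\log_\rho^\epsilon n$. If $\delta\le n^{1-\Omega(1)}$, the search time is $O(m/\alpha+\mathrm{occ}+1)$ and the construction time is $O(n/\alpha)$, both optimal. A cell-probe lower bound shows that optimal search time and optimal space cannot be combined for all $\delta$.

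**Keywords:** compressed index, packed string, string complexity, grammar, range reporting

## 1 Introduction

A compressed index represents a string $s$ in small space and lists the occurrences of any pattern in it. Its size is naturally compared with the string complexity $\delta=\max_k d_k/k$, where $d_k$ counts the distinct length-$k$ substrings of $s$. With $\alpha$ and $\rho$ as above, $O(S)$ words, where $S=\delta\log\rho$, suffice to store $s$, and this is tight in terms of $n,\sigma,\delta$ [19].

Kociumaka, Navarro, and Olivares [18] search in $O(m+(\mathrm{occ}+1)\log^\epsilon n)$ time within $O(S)$ space, and in $O(m+\mathrm{occ})$ time within $O(S\log^\epsilon n)$ space. Optimal time for packed patterns is known in larger space, which depends on the number of runs in the Burrows–Wheeler transform [11].

The construction in [18] is randomized and works on the uncompressed string. Kempa and Kociumaka [16] build a grammar of size $O(S)$ deterministically from the LZ77 parsing. The dynamic index of Nishimoto and Tabei [21] has expected size $O(S)$, but its bounds are $O(\log^2 n)$ per inserted letter and $O(\log n/\log\log n)$ per occurrence.

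The closest work is by Kosolobov [20]. For $\delta\ge\Omega(\log\log n)$, he builds an index with $O(m+(\mathrm{occ}+1)\log^\epsilon n)$ search time in one pass, using $O(\delta\log\frac n\delta)$ space and $O(n\log n)$ expected time. He conjectures that the index and its construction can fit in $O(S)$ space, with search time $O(m/\alpha+(\mathrm{occ}+1)\log^\epsilon n)$.

Theorem 14 proves this conjecture and strengthens it in three ways.

- The time per occurrence is $O(\log_\rho^\epsilon n)$, which is constant for $\delta\le n^{1-\Omega(1)}$. To our knowledge, even $O(m+\mathrm{occ})$ time in $O(S)$ space was not known for this range, regardless of the construction cost.
- The construction is deterministic and takes $O(n/\alpha+S\sqrt{\log n})$ time. This is always $O(n\sqrt{\log n})$, and it is the time needed to read the input whenever $S\le n/(\alpha\sqrt{\log n})$.
- No lower bound on $\delta$ is assumed.

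One would like optimal search time for every $\delta$. Theorem 15 shows that this is impossible. We do not determine the exact trade-off when $\log\rho=o(\log n)$. Also, for $S>n/\sqrt{\log n}$ our construction time exceeds the $O(n)$ expected time of the uncompressed construction in [18].

We use the word RAM with $\Theta(\log n)$-bit words and multiplication. Strings are packed, $\lceil\log\sigma\rceil$ bits per letter, and $n$ and $\sigma\ge2$ are known in advance. We write $u[x..y)$ for $u[x]\cdots u[y-1]$. *Position* $x$ is the gap before $u[x]$. The words polylog and polyloglog stand for $\log^{O(1)}n$ and $(\log\log n)^{O(1)}$.

Put $N=n/\alpha$ and $\mu=\log_\rho^\epsilon n$, where $\epsilon\le1$. Since $d_k\le\min\{\sigma^k,n\}$, we have $\delta=O(N)$. The function $x\log(2+N/x)$ increases, so $\Omega(\log n)\le S\le O(N)$. Also, $\sum_{i\ge0}\min\{\delta,N/2^i\}=O(S)$.

We need two deterministic linear-space dictionaries for $O(\log n)$-bit keys. The *dynamic* one supports insertions and predecessor queries in $O((\log\log n)^2)$ time [1]. The *static* one has $O(1)$ lookup time and is built in $O((\log\log n)^2)$ time per key [23]. To keep its working space linear, we split the keys by rank into $\log n$ groups under a fusion tree [10] and build the groups one at a time. Longer keys are looked up word by word, as in a trie.

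## 2 Main Ideas

We start from a variant of the block hierarchy of [20]. Some of its blocks have many children, so it may give too large a grammar. A random ordering of the symbols repairs this in expectation [18]. We first reduce the symbols to $O(\log\log\log n)$ colors, so that all orderings can be tried. While reading $s$, we keep the current orderings until the grammar outgrows a budget and then choose them again. This happens rarely, because each overflow consumes many new substrings.

The levels with blocks shorter than a word are simulated by a table, as in [8]. A universal table is too large for us, but we need entries only for the substrings of length $\Theta(\alpha)$ that occur in $s$. There are $O(S)$ of them.

The search reduces to range reporting on $O(S)$ points [5, 6], which is where $\log^\epsilon n$ comes from. We show that patterns of length $2^{\Theta(h)}$ distinguish only $O(\delta h)$ points. Such patterns can also pay for a range tree of degree $2^h$. For $\delta\le n^{1-\Omega(1)}$, constant time per point then costs $O(\delta\sqrt{h\log n})$ words. Over the powers of two $h\le\log n$, this sums to $O(\delta\log n)=O(S)$.

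A polyloglog additive term remains. It matters only for short patterns with few occurrences, and these get a separate structure.

## 3 Hierarchy of Blocks

The hierarchy is defined for any string $u$ of length at most $n$. Each level partitions $u$ into *blocks*. The level-0 blocks are the letters, and level $j+1$ arises from level $j$ by deleting some block boundaries. The *children* of a block are the blocks of the previous level inside it. Put
$$\tau_j=2^{\lfloor j/2\rfloor},\qquad r_j=1+5(\tau_0+\dots+\tau_{j-1}).$$
Then $\tau_j\le r_j<15\tau_j$ and $r_{j+1}<20\tau_j$. A level-$j$ block is *short* if its length is at most $\tau_j$, and *long* otherwise.

The *shape* of a block consists of its letters and the lower-level boundaries inside it. Short blocks on even levels carry $O(\log n)$-bit identifiers, specified in Section 4. On each level, equal shapes have equal identifiers, and equal identifiers imply equal strings.

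**From an even level.** Every maximal sequence of adjacent short blocks with equal identifiers becomes one block. It is called a *run* if it has at least two children.

**From an odd level.** Let $B_1,B_2,\ldots$ be the level-$j$ blocks. Color each short block by the identifier of its children. Adjacent short blocks get different colors.

One step of deterministic coin tossing [7] recolors a block by $2i+c$, where $i$ is the lowest bit in which its color differs from that of its left neighbor and $c$ is its own $i$th bit. Adjacent colors stay different. After three steps, $B_i$ has a color $c_i\in[0..\kappa)$, with $\kappa=\Theta(\log\log\log n)$, provided $B_{i-3},\ldots,B_i$ are short.

The level has a parameter $\pi_j$, a permutation of $[0..\kappa)$. Boundaries next to long blocks are kept. The boundary between short blocks $B_i$ and $B_{i+1}$ is kept iff $B_{i-4},\ldots,B_{i+2}$ exist and are short, and
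$$\pi_j(c_{i-1})>\pi_j(c_i)<\pi_j(c_{i+1}).$$

**Properties of blocks.** The next four lemmas adapt arguments from [18, 19, 20].

**Lemma 1 (local sparsity).** *Two adjacent level-$j$ blocks have total length greater than $\tau_j/2$. Hence an interval of length $R$ contains $O(1+R/\tau_j)$ level-$j$ boundaries, and one block remains after $O(\log n)$ levels.*

*Proof.* The claim holds on level 0, and it passes from even $j$ to $j+1$ because $\tau_{j+1}=\tau_j$. Let $j$ be odd and let the boundary after $B_i$ be kept. If $B_i$ or $B_{i+1}$ is long, the total length exceeds $\tau_j=\tau_{j+1}/2$. Otherwise $i$ is a local minimum, so both neighboring boundaries are deleted. The two new blocks contain $B_{i-1}B_i$ and $B_{i+1}B_{i+2}$, each longer than $\tau_j/2$. ∎

Let $Z_j(u)$ be the set of level-$j$ boundaries of $u$ in $[r_j..|u|-r_j]$.

**Lemma 2 (local consistency).** *If $u$ occurs in $v$ at position $x$, then the level-$j$ boundaries of $v$ in $[x+r_j..x+|u|-r_j]$ are exactly $x+Z_j(u)$. The blocks between them have the same shapes in $u$ and $v$.*

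*Proof.* Whether a level-$j$ boundary is kept depends only on the level-$j$ blocks lying wholly within distance $5\tau_j$ of it. Since $r_{j+1}=r_j+5\tau_j$, the claim follows by induction. ∎

**Lemma 3.** *A block that is not a run has at most $K=2\kappa+20$ children. Fix the shapes of $h$ consecutive short blocks of an odd level $j$. For uniformly random $\pi_j$, the probability that the children of some block begin with this sequence is $O(2^{-h})$.*

*Proof.* The sequence determines the colors of its blocks number $4,\ldots,h-1$. If no boundary inside it is kept, their images under $\pi_j$ have no interior local minimum, so they first increase and then decrease. Thus $h-4\le2\kappa$. Moreover, the first $\lfloor h/2\rfloor-2$ images increase or the last $\lfloor h/2\rfloor-2$ decrease. For $h\ge4$, this has probability at most $2/(\lfloor h/2\rfloor-2)!$. ∎

Call a position $x$ of $s$ *$(R,T)$-fresh* if $s[x-R..x+R)$ sticks out of $s$ or has fewer than $T$ earlier occurrences. For $T=1$ we say *$R$-fresh*. Put $\delta_R=1+d_{4R}/R=O(\delta)$.

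**Lemma 4.** *Only $O(T\delta_R)$ intervals $[iR..(i+1)R)$ contain an $(R,T)$-fresh position. Up to shape, $s$ has $O(h\delta_R)$ sequences of $h$ consecutive short level-$j$ blocks, for any $R=\Theta(h\tau_j)$ with $R\ge h\tau_j+r_j$.*

*Proof.* Ignore $O(1)$ intervals at the ends of $s$. If the $i$th interval contains a fresh position, then each of the $R$ substrings $s[y..y+4R)$ with $y\in[(i-2)R..(i-1)R)$ has fewer than $T$ earlier occurrences. There are at most $Td_{4R}$ such $y$ in total, which gives the first claim.

By Lemma 2, the leftmost sequence with given shapes starts at an $R$-fresh boundary. By Lemma 1, each interval contains $O(h)$ boundaries. ∎

## 4 Grammar

Let $b$ be the largest even level with $r_b\le\max\{1,\alpha/24\}$, and put $\ell=r_b$. Then $\ell=\Theta(\tau_b)=\Theta(\alpha)$, and either $\ell=1$ or $\sigma^{6\ell}\le n^{1/4}$. The level-$b$ blocks are called *base blocks*.

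A *symbol* is an atom or a nonterminal. An *atom* is a string of length at most $\ell$, stored as it is. A *nonterminal* has a *pair rule* $X\to YZ$ or a *run rule* $X\to Y^e$. Each rule has a level, and it is identified by its level and right-hand side. Its *cut* is the position after the first symbol of the right-hand side. We write $|X|$ for the length of the expansion of $X$.

Every block of level at least $b$ gets a symbol. A base block of length at most $\ell$ is an atom. Above the base, a block with one child inherits its symbol. Any other block was formed by uniting at least two blocks of some level $j$, and it is described by rules of level $j$.

- If $j$ is even, it gets the rule $X\to Y^e$. Here $Y$ is the symbol of the united blocks, or their string as an atom if $j<b$.
- If $j$ is odd, it gets the symbol $X_h$ of a chain $X_1=Y_1$, $X_i\to X_{i-1}Y_i$. For $j\ge b$, the $Y_1,\ldots,Y_h$ are the symbols of the united blocks. For $j<b$, we group the united blocks greedily from the left into *pieces* of length at most $\ell$, and the $Y_i$ are these pieces as atoms.

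The identifier of a block is its string below level $b$, and its symbol from level $b$ on. Nonterminals may be numbered arbitrarily. For $j\ge b$, the level-$j$ blocks are the maximal nodes of the parse tree that are atoms or have rules of level below $j$.

*Stage* 0 consists of all transitions below level $b$. Stage $i\ge1$ leads from level $b+2i-2$ to level $b+2i$. We fix $\pi_j$ to be the identity if $K\tau_j\le\ell$. The other permutations of a stage form its *seed*. A stage has at most $(\kappa!)^{O(\log K)}\le2^{O(K^2)}$ seeds.

Put $\hat\delta=\max_{R\ge\ell}\delta_R=O(\delta)$. Every substring occurs inside an atom or across the cut of a rule. Hence, if there are $g\ge1$ rules,
$$d_k=O(g(k+\ell))\quad\text{and}\quad\hat\delta=O(g).\tag{1}$$

**Lemma 5.**

(a) *For any seeds, there are $O(\min\{\hat\delta,n/L\})$ run rules with length in $[L..2L)$, and $O(S)$ run rules in total.*

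(b) *For any seeds, stage $i$ has $O(\min\{K^3\hat\delta,\,1+N/2^i\})$ pair rules.*

(c) *For any seeds and numbering of the lower stages, some seed of stage $i$ gives it $O(\hat\delta)$ pair rules.*

*Proof.* (a) By Lemma 1, a level-$j$ run of length below $2L$ has $\tau_j<4L$, and all run rules have length $\Omega(\ell)$. By Lemma 2, the leftmost node of such a rule starts at an $R$-fresh position, for a suitable $R=\Theta(L)$ with $R\ge\ell$. Nested runs differ in length by a factor of at least two, so runs with length in $[L..2L)$ are disjoint. Apply Lemma 4 and sum over the powers of two $L$.

(b) The second bound counts nodes. It follows from Lemma 1 and the fact that two consecutive pieces have total length above $\ell$.

For the first bound, note that a pair rule of level $j$ is determined by the $h\le K$ level-$j$ blocks that it covers. If $j<b$, then $h\tau_j>\ell$. So each $h$ concerns $O(\log h)$ levels of the stage, and on each of them Lemma 4 allows $O(h\hat\delta)$ sequences. Sum over $h\le K$.

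(c) Choose the seed uniformly at random. On each level, condition on the lower permutations and apply Lemma 3. The expected number of pair rules is $O(\sum_h\hat\delta h\log h\cdot2^{-h})=O(\hat\delta)$. ∎

**Parsing a packed string.** A *window* is a string $W$ of length $3\ell$. Its *record* stores $Z_b(W)$, the highest level $j\le b$ with a boundary in $(\ell..2\ell]$, and the first and last such boundary. A record takes $O(1)$ words and is computed in polylog time and $O(\ell)$ space. Records are unnecessary if $\ell=1$.

The string $s$ has $O(S)$ distinct windows. This is clear for $\ell=1$. Otherwise their number is at most $\min\{3\ell\delta,n^{1/4}\}$, and $S=\Omega(\delta\log n)$ when $\delta\le\sqrt n$.

By Lemma 2, the records of windows taken at steps of $\ell$ give all base boundaries. Suppose that $x$ starts one of the united blocks inside a base block that extends beyond $x+\ell$. The record of $s[x-\ell..x+2\ell)$ gives their level, the length of the next one, and their last boundary within $\ell$ letters. Two such hops advance by more than $\ell$. So we obtain the pieces, or the atom of a run, with $O(1)$ lookups per $\ell$ letters. The $O(1)$ windows truncated by the ends of $s$ are processed directly.

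On each level $j\ge b$, we decide a boundary once the level is known for $5\tau_j$ letters beyond it. We keep only $O(1)$ recent blocks and the unfinished block of the next level. The latter is one symbol, possibly with an exponent. With Lemma 1, this gives the following.

**Lemma 6.** *The string $s$ can be parsed from left to right so that a portion of $x$ letters costs $O(x/\ell+\log n)$ operations, counting each lookup of a record or rule as one operation. Between portions, the state takes $O(\log n)$ words and the processing of level $j$ lags by $O(\tau_j+\ell)$ letters.*

## 5 Substring Search

Section 6 provides a power of two $\Lambda=\Theta(\log\rho)$ and a grammar with $g=O(S)$ rules such that, for every $i$,
$$\text{stages }0,\ldots,i\text{ have }O(\delta(i+\log^{1/4}n))\text{ pair rules.}\tag{2}$$
We keep the rules and the records of all windows of $s$ in static dictionaries. Let $t$ be the pattern, and assume for now that $3\ell\le m\le n$.

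**Parsing $t$.** Using the method of Section 4, we compute $Z_j(t)$ for all $j\ge b$, together with the symbols of the blocks between these boundaries. Only windows inside $t$ are needed. The time is $O(m/\alpha)$ by Lemma 1. If a window or rule is missing, then $t$ does not occur, by Lemma 2. (To define the hierarchy of $t$, give new numbers to the rules absent from $s$.)

**Primary occurrences.** We follow the scheme of [5, 6]. The *left string* of $X\to YZ$ or $X\to Y^e$ is the reversed expansion of $Y$. The *right string* is the expansion of $Z$ or $Y^{e-1}$, respectively. Each rule is a point whose coordinates are the ranks of these two strings, with ties broken arbitrarily.

A *primary occurrence* is a rule together with a number $q\in[1..m)$ such that the reversal of $t[0..q)$ and the string $t[q..m)$ are prefixes of its left and right strings. For fixed $q$, these rules are the points of a rectangle.

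Every occurrence of $t$ has a lowest covering node in the parse tree, and this node is not an atom. In a pair node, the occurrence is a primary one. In a run node, it is a unique shift of a primary one by a multiple of $|Y|$.

To list the nodes with symbol $X$, we store the uses of every nonterminal in right-hand sides, with their offsets, and follow them up to the root. Chains of symbols with a single use are shortcut. Then every step branches or produces output, so all occurrences are obtained from the primary ones in $O(\mathrm{occ})$ time.

Let $Q$ consist of all $q$ such that, for some $j$, we have $q\in Z_j(t)$ and the distance $d=\min\{q,m-q\}$ satisfies $d\le K\tau_j$, and also $d\le\ell$ if $j<b$. By Lemma 1, $|Q|=O(K\log m)$. The elements with $j<b$ depend only on the first and last windows of $t$, so we add them to the records as bit masks.

**Lemma 7.** *Every primary occurrence has $q\in Q$.*

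*Proof.* Let the rule have level $h$, so that its cut is a level-$h$ boundary of $s$. The occurrence starts in the first copy of $Y$ for a run rule, and it ends in $Z$ for a pair rule. Thus $d\le\tau_h$, except for pair rules with $h<b$, where $d\le\ell<K\tau_h$.

Take the largest $j\le h$ with $r_j\le d$. Then $q\in Z_j(t)$ by Lemma 2. If $j=h$, we are done. Otherwise $d<r_{j+1}\le K\tau_j$, and $r_{j+1}\le\ell$ if $j<b$. ∎

**Finding the rectangles.** We use a packed version of the deterministic fingerprints of [20]. Let $H=\Theta(\log^c n)$ be a power of two, for a sufficiently large constant $c$. The proofs of Lemmas 8, 9, 11, and 12 are in Appendix A. The polylog bounds in Lemmas 8 and 9 do not depend on $c$.

**Lemma 8.** *Substrings of expansions and of the parsed pattern have fingerprints that are equal iff the substrings are equal. A fingerprint, or $O(\ell)$ consecutive letters, can be computed in polylog time. After $O(S)$-time preprocessing, the time is polyloglog within the first or last $H$ letters of an expansion, and within a pattern with $m\le H$.*

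**Lemma 9.** *In $O(N+S\cdot\mathrm{polyloglog})$ time and $O(S)$ space, one can compute the points and a structure that finds the rectangle of any $q$ in polylog time. The time is polyloglog if $m\le H$.*

Thus all rectangles are found in $O(m/\alpha)+\mathrm{polyloglog}$ time.

**Reporting when $\Lambda<\log^{4/5}n$.** For any fixed $\epsilon'>0$, the structure of [3] on $P$ points in rank space reports the $k$ points of a rectangle in $O((k+1)\log^{\epsilon'}P)$ time. It is built in $O(P\sqrt{\log P})$ time and $O(P)$ space. Take $\epsilon'=\epsilon/10$. Here $\mu=\Omega(\log^{\epsilon/5}n)$, so the search takes $O(m/\alpha+(\mathrm{occ}+1)\mu)$ time.

**Reporting when $\Lambda\ge\log^{4/5}n$.** In this case $S\cdot2^{O(\log^{1/3}n)}=O(N)$, so we can afford much preprocessing time per rule.

Two rules are in the same *$L$-class* if their left strings agree, and their right strings agree, after truncation to $L$ letters. For $m\le L$, each of our rectangles contains a class entirely or misses it.

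**Lemma 10.** *If $L$ is a power of two and $\log L\ge\log^{1/4}n$, there are $O(\delta\log L)$ $L$-classes.*

*Proof.* Put $j=2\log L$, so $\tau_j=L$. Take a node of a rule of level at least $j$. Its cut $x$ and both its ends are level-$j$ boundaries. By Lemma 2, the context $s[x-16L..x+16L)$ determines the $O(1)$ level-$j$ boundaries within distance $L$ of $x$. So each context accounts for $O(1)$ classes. The leftmost occurrence of a context is centered at a $16L$-fresh level-$j$ boundary, and there are $O(\delta)$ of these by Lemmas 1 and 4.

Below level $j$ there are $O(\delta\log L)$ pair rules, by (2). There are $O(\delta\log L)$ run rules shorter than $2L$, by Lemma 5(a). Each remaining rule $X\to Y^e$ has a right string of length at least $L$, so the expansion of $Y$ determines its class. As $Y$ is a short block, Lemma 4 allows $O(\delta)$ choices on each of the $j$ levels. ∎

The next lemma applies ball inheritance [4] to a range tree of large degree.

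**Lemma 11.** *Let $h$ be a power of two with $\log\log n\le h\le\Lambda$. A set of $P=O(n)$ points in rank space can be stored in $O(P\sqrt{\Lambda/h})$ words so that the $k$ points of a rectangle are reported in $O(2^h\cdot\mathrm{polylog}+k\mu)$ time. The construction takes $P\cdot\mathrm{polylog}$ time and the same space.*

Let $h_0$ be the least power of two that is at least $\log^{1/4}n$. For $h=h_0,2h_0,\ldots,\Lambda/2$, let $\mathcal P_h$ contain one point of each $2^{4h}$-class. Let $\mathcal P_\Lambda$ contain all points. Then $|\mathcal P_h|=O(\delta h)$ for every $h$.

The partitions are nested, so one ordering of the rules makes every class contiguous. Each representative stores the range of its class. All this is computed by sorting with Lemma 8. Rectangles are translated to the rank space of $\mathcal P_h$ by predecessor queries.

We apply Lemma 11 to each $\mathcal P_h$. The total space is
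$$\sum_h O\big(\delta h\sqrt{\Lambda/h}\big)=O(\delta\Lambda)=O(S).$$
A pattern with $m>2^{2h_0}$ uses the largest available $h$ with $2^{2h}<m$. Then $m\le2^{4h}$ or $h=\Lambda$, so the answer is correct. The additive terms sum to $\sqrt m\cdot\mathrm{polylog}=O(m/\alpha)$.

For $m\le2^{2h_0}$, we store $\mathcal P_{h_0}$ in the structure of [12], which reports $k$ of $P$ points in $O(\log\log P+k)$ time and is built in $O(P\sqrt{\log P})$ time. This time also bounds its space and working space, and it is $O(\delta\log^{3/4}n)=O(S)$.

Altogether, the search takes $O(m/\alpha+T+\mathrm{occ}\cdot\mu)$ time for some integer $T=\mathrm{polyloglog}$. We take $T\ge(\log\log n)^2$. The term $T$ is absorbed if $m\ge3\ell T$ or $\mathrm{occ}\ge T$. The next lemma covers the remaining case.

**Lemma 12.** *Let $\Lambda\ge\log^{4/5}n$. In $O(N)$ time and $O(S)$ space, one can build a structure that, for any pattern with $1\le m<3\ell T$, lists all its occurrences or establishes that $\mathrm{occ}\ge T$. The query time is $O(1+m/\alpha+\min\{\mathrm{occ},T\})$.*

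**Patterns with $m<3\ell$.** We keep the sorted list of the distinct strings $s[x..\min\{n,x+3\ell\})$. Two predecessor queries find those beginning with $t$. Each one shorter than $3\ell$ is a suffix of $s$ and gives one occurrence. Each of the others is a window, for which we run the complete search above. Every window occurs, so the cost is $O(\mu)$ per occurrence.

The predecessor queries cost $O(\mu)$ if $\Lambda<\log^{4/5}n$. Otherwise we first apply Lemma 12 and perform them only if $\mathrm{occ}\ge T$.

Hence every pattern is searched in $O(m/\alpha+(\mathrm{occ}+1)\mu)$ time.

## 6 Construction

We maintain a *budget* $G$, initially a sufficiently large multiple of $\log n$, and start with arbitrary seeds. We feed $s$ to the parser in portions of $G\ell$ letters. A portion creates $O(G)$ rules. Nonterminals are numbered separately within each stage.

If there are more than $G$ rules after a portion, we *tune* the grammar as described next. We then double $G$ until there are at most $G/2$ rules. At the end of $s$, we complete all levels and do both steps once more.

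**Tuning.** Completing the current prefix would give a grammar with $O(G)$ rules. So, by (1), this prefix has $\hat\delta=O(\min\{G,\delta\})$. Put
$$\lambda=\log(2+N/G),\qquad a=\lfloor\lambda^{1/4}/K^3\rfloor.$$
The monotonicity of $x\log(2+N/x)$ gives $\hat\delta\lambda=O(S)$.

Stages below $a$ are left untouched. The input that stage $a$ has received so far can be *replayed* by expanding the parser state with the old rules. A replay takes $O(G)$ space and $N2^{-a}\cdot\mathrm{polyloglog}$ time.

For $i=a,\ldots,\lceil\lambda\rceil+c_1$ in turn, we try every seed of stage $i$ by running stages $a,\ldots,i$ on a replay. We keep the seed with the fewest pair rules. Stages already chosen keep their rules and numbering. A trial is abandoned once stage $i$ has more than $c_2G$ pair rules. By Lemma 5(c), some trial survives if the constant $c_2$ is large enough.

A last replay builds the higher stages with arbitrary seeds and restores the parser state. The old rules of the rebuilt stages are then discarded. All these runs use dynamic dictionaries and compute window records on demand. One tuning therefore takes $\lambda2^{O(K^2)}N2^{-a}$ time.

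**Space.** By Lemma 5, after a tuning there are:

- $O(S)$ run rules;
- $O(aK^3\hat\delta)=O(\hat\delta\lambda^{1/4})$ pair rules in the untouched stages;
- $O(\hat\delta)$ pair rules in each of the $O(\lambda)$ tuned stages;
- $O(\log n+N2^{-\lambda-c_1})\le G/4$ pair rules in the higher stages, if the constant $c_1$ and the initial budget are large enough.

The total is $O(S)+G/4$. Hence $G$ is doubled only while $G=O(S)$, and the working space is always $O(S)$. It follows that $\lambda=\Omega(\log\rho)$ at all times.

For the last tuning, the same list gives (2) when $i\le\lambda$. For larger $i$, (2) holds because $S=O(\delta\lambda)$.

We obtain $\Lambda$ by rounding the final value of $\log(2+N/G)$ to a power of two. It is $\Omega(\log\rho)$ as above, and it is clearly $O(\log\rho)$ if $\delta\le\sqrt n$. If $\delta>\sqrt n$, the maximum defining $\delta$ is attained at some $k\ge\ell$. Then (1) gives $\delta=O(G)$, so again $\Lambda=O(\log\rho)$.

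**Time of tuning.** An *epoch* is a period of reading that starts at the beginning of $s$ or after a tuning, and ends at the next overflow. Its seeds and budget are fixed, and it creates at least $G/2$ rules.

**Lemma 13.** *There are $O(K\lambda)$ epochs with a given budget $G$.*

*Proof.* We work in the prefix read by the end of the last such epoch. It has $\hat\delta=O(G)$. Call the numbers $2^i\ell$ *scales*. By Lemma 4, over all scales $R\le n$, the number of aligned length-$R$ intervals containing an $R$-fresh position is
$$\sum_R O(\min\{G,n/R\})=O(G\lambda).$$

Assign to a run rule $X$ the least scale $R\ge100|X|$, and to a pair rule of stage $i$ the least scale $R\ge2K2^i\ell$. By Lemma 2, the $R$ letters on each side of the right end of a node force a node with the same rule wherever they occur. So the first node of a rule ends at an $R$-fresh position. By Lemma 6, this position is within distance $O(R)$ of the epoch that creates the rule.

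Consider an epoch of $\Delta$ letters. Stage $i$ creates $O(1+\Delta/(2^i\ell))$ pair rules in it. For each scale $R>\Delta$, it creates $O(1)$ run rules, because runs of similar length are disjoint. Thus only $O(K+\log n)\le G/4$ new rules have scale above $\Delta$.

Charge each of the other new rules, of which there are at least $G/4$, to the interval of its scale that contains its fresh position. One epoch charges an interval $O(K)$ times, by the node counts in the proof of Lemma 5. An interval of length $R$ is charged only by epochs of length at least $R$ within distance $O(R)$, and there are $O(1)$ of them. The total charge is thus $O(KG\lambda)$, and the lemma follows. ∎

All tunings together take time
$$N2^{O(K^2)}\sum_G\lambda^2\,2^{-\lambda^{1/4}/K^3}.$$
Here $\lambda=\Omega(\log\rho)$, and each value of $\lfloor\lambda\rfloor$ occurs for $O(1)$ budgets, since $G=O(N)$.

If $\log\rho\ge K^{24}$, then $\lambda^{1/4}/K^3=\Omega(\lambda^{1/8})$. The sum is $2^{-\Omega(K^3)}$, so the time is $O(N)$. Otherwise the sum is $K^{O(1)}$ and $N\le\delta2^{K^{24}}$, so the time is $\delta\log^{o(1)}n$.

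**Time of reading.** Outside the tunings, the parser makes $O(N)$ lookups, and they must take $O(N)$ time in total.

The at most $n^{1/4}$ window records are kept in a static dictionary. It is rebuilt after each insertion and cleared after each tuning. While $G\le n^{1/4}$, the current rules are also kept in a static dictionary that is rebuilt after each change. There are polylog epochs, so all rebuilding takes $\sqrt n\cdot\mathrm{polylog}$ time.

When $G>n^{1/4}$, we process a portion one stage at a time. The boundaries of a stage depend only on its input, so we find them first. We then look up its run rules, then the rules $X_2$ of all chains, then the rules $X_3$, and so on. In each step we radix sort the requests, in base $n^{1/8}$, together with the stored rules of that stage and step. A portion costs $O(G+Kn^{1/8}\log n)=O(G)$ time.

**The index.** Every window of $s$ occurs across a cut. Using Lemma 8, we collect the distinct strings formed by up to $3\ell$ letters on each side of a cut. If $\ell>1$, there are $O(n^{1/4})$ of them, so listing their windows and computing the records takes $O(N)$ time. If $\ell=1$, each has $O(1)$ windows.

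The dictionaries, the lists of uses, and the structures of Lemmas 8 and 9 take $O(N+S\cdot\mathrm{polyloglog})$ time. The range reporting structures and Lemma 12 take $O(N+S\sqrt{\log n})$ time. We have proved the main result.

**Theorem 14.** *Let $s$ be a packed string of length $n$ over $[0..\sigma)$, where $2\le\sigma\le n^{O(1)}$, and let $\delta$ be its string complexity. Put $\alpha=\log_\sigma n$ and $\rho=2+\frac n{\delta\alpha}$, and fix $\epsilon>0$. A deterministic algorithm reads $s$ once from left to right, uses $O(\delta\log\rho)$ words and $O(n/\alpha+\delta\log\rho\sqrt{\log n})$ time, and builds an index of $O(\delta\log\rho)$ words. The index finds all $\mathrm{occ}$ occurrences of any packed pattern of length $m$ in worst-case time*
$$O\big(m/\alpha+(\mathrm{occ}+1)\log_\rho^\epsilon n\big).$$
*If $\delta\le n^{1-\Omega(1)}$, the construction time is $O(n/\alpha)$ and the search time is $O(m/\alpha+\mathrm{occ}+1)$.*

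## 7 Lower Bound

For binary strings, $O(S)$ words are always $O(n)$ bits, and a pattern of length $O(\log n)$ has $m/\alpha=O(1)$. The next theorem therefore rules out $O(m/\alpha+\mathrm{occ}+1)$ time in $O(S)$ space over the whole range of $\delta$.

Lower bounds for related problems are given in [13] for ball inheritance and in [17] for suffix array queries. We need a bound for pattern queries and prove it directly by cell sampling [22].

**Theorem 15.** *Suppose that an index stores every binary string of length $n$ in $Cn$ bits, $C\ge2$, divided into $\Theta(\log n)$-bit cells. Suppose that its deterministic search probes at most $k$ cells for every pattern of length $m=\lceil\log n+\log\log n\rceil$ that occurs exactly once. Then $k=\Omega(\sqrt{\log\log n/\log C})$.*

*Proof.* Put $w=\lfloor\log n\rfloor$. Assume that $k\ge1$ and $k^2\log C\le c\log w$ for a small constant $c$. Call a position $i$ *unique* if $s_i=s[i..i+m)$ occurs once. In a random string, $s_i=s_{i'}$ has probability $2^{-m}$ for $i\ne i'$. So at least half of all strings have at most $2n/\log n$ non-unique positions. We encode each such string in $n-\Omega(n)$ bits, which is a contradiction.

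*Traces.* Run all $2^m$ patterns for at most $k$ probes each. A cell is *popular* if more than $w^4$ patterns probe it. The popular cells hold $o(n)$ bits.

Split the positions into segments of length $w$. The *trace* of a unique position $i$ lists the unpopular cells probed for $s_i$, in order, followed by a dummy address that names the segment of $i$. The *weight* of an address in a segment is the number of traces of that segment containing it. For $n-o(n)$ unique positions, the dummy address has weight at least $w/2$.

*A gap in the weights.* Put $D=(\sqrt w/2)^{1/(2k)}$ and $\theta_j=\sqrt wD^j$. The weights in the trace of each of these positions miss at least $k$ of the intervals $[\theta_j,\theta_{j+1})$, $0\le j<2k$. Fix a $j$ that is missed by at least $n/3$ positions, and consider only those positions.

The *key* of a position is the first address in its trace with weight at least $\theta_{j+1}$. The cells before the key have weight below $\theta_j$. Group the positions by segment and key. There are at most $(k+1)n/\theta_{j+1}$ groups. Hence the *large* groups, those of size at least $\theta_{j+1}/(6(k+1))$, contain at least $n/6$ positions.

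*Sampling.* Sample each cell independently with probability $p=1/(200C)$. A position is *resolved* if all cells before its key are sampled.

From the leftmost third of a large group, we can greedily pick $\Omega(D/k^2)$ positions whose sets of such cells are disjoint, since each choice excludes at most $k\theta_j$ positions. The same holds for the rightmost third. So both thirds contain a resolved position with probability at least $1-2e^{-\Omega(p^kD/k^2)}$. This is $1-o(1)$, because
$$\log(p^kD/k^2)\ge\frac{\log w}{4k}-O(k\log C)\to\infty.$$
Fix a sample of at most $2pCn=n/100$ bits for which the groups with this property contain at least $n/7$ positions.

Each such group gives an interval $[i..i')$ whose ends are resolved and have the same key, and which contains the middle third of the group. These intervals cover at least $n/21$ positions. Some disjoint subfamily therefore covers at least $n/42$ positions. It has $O(kn/\sqrt w)$ intervals.

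*Encoding.* We write down the popular and sampled cells, with a bitmap of their addresses. Say that a pattern *reaches* an address if its run, simulated on these cells for as long as possible, requests that cell or, for a dummy address, reports a position in that segment. At most $w^4$ patterns reach any key, and the pattern of a resolved position reaches its key.

For each chosen interval, we write its ends, the step at which $s_i$ reaches the key, and the rank of $s_{i'}$ among the patterns reaching the key. With the ends coded by differences, this takes $o(n)$ bits. Finally, we write all letters of $s$ outside the intervals $[i+m..i'+m)$.

The decoder works from left to right. On arriving at $i+m$, it knows $s_i$ and finds the key. It recovers $s_{i'}$ by simulating all patterns. Since $i'-i<m$, this supplies the omitted letters. The encoding has at most $n-n/42+n/100+o(n)$ bits. ∎

## A Substring Search (Missing Proofs)

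### Proof of Lemma 8

**Definition.** The *$j$-core* of a string $u$ is its part between $\min Z_j(u)$ and $\max Z_j(u)$. The *margins* are the two parts outside the $b$-core. If $Z_b(u)$ is empty, the only margin is $u$.

Describe a margin by its length and its first and last $(K+2)\ell$ letters. This description determines the margin. Indeed, after removing $\ell$ letters from each end, the margin lies in one base block. So this inner part has length at most $K\ell$, or it has a period at most $\ell$. In the latter case, by the periodicity lemma of Fine and Wilf, its length and first $2\ell$ letters determine it.

For $j\ge b$, the level-$j$ blocks in the $j$-core but outside the $(j+1)$-core form at most two lists. The fingerprint consists of the descriptions of the margins and the run-length encoded lists of symbols, in left-to-right order. It determines $u$, and it depends only on $u$ by Lemma 2.

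A level-$(j+1)$ boundary strictly inside a list is closer than $r_{j+1}$ to an end of $u$. So, apart from $O(1)$ blocks, a list is part of one run or has at most $K$ blocks. The fingerprint therefore has $O(K\log(|u|+1))$ words.

**Computation.** It suffices to find, $O(K)$ times per level, the level-$j$ block containing a given letter. Exponents of runs are found by division. In the pattern we use binary search on $Z_j(t)$. In an expansion we descend the parse tree, whose height is $O(K\log n)$. The letters of the margins are read from the atoms of $O(K)$ base blocks, and runs are unfolded by doubling.

For the faster bound, let $j^*=2\log H$. Each rule of level at least $j^*$ stores the $O(1)$ level-$j^*$ blocks meeting its first or last $H$ letters. These are computed bottom-up in $O(1)$ time per rule. A string of length at most $H$ has no core on levels $j\ge j^*$. Every descent can thus start at a node of height $O(K\log H)$. ∎

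### Proof of Lemma 9

Binary search with fingerprints finds longest common prefixes and suffixes. So it compares strings, or their reversals, within the time bounds of Lemma 8. We treat the right strings; the left strings are symmetric.

**Sorting.** Cut or pad all strings to $H$ letters. As in [14], for $h=H,H/2,\ldots,1$ we maintain their compacted trie over the alphabet of $h$-letter words. For $h=H$ it is obtained by grouping equal strings. To pass from $2h$ to $h$, we group the children of each node by their next $h$ letters.

Groups are refined by one word of the fingerprint at a time, using the dynamic dictionary. Fingerprints are recomputed when needed, so the space stays $O(S)$. Finally, we sort the children of each node by their first letter. The time is $S\cdot\mathrm{polyloglog}$.

It remains to order the strings of length at least $H$. Each level has $O(Kn/H)$ nodes of that length, so merge sort on these strings takes $O(N)$ time when $c$ is large.

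**Queries.** Binary search finds the range of strings with a given prefix $v$ in polylog time. For $m\le H$ we use the sampling idea of [24].

Take every $H^3$-th string, cut it to $H$ letters, and view it as a bit string. Store all bit prefixes $p$ of the samples in a dictionary. A prefix is represented by the fingerprint of its whole letters and its remaining bits. With $p$, store the range of samples beginning with $p$, and the ranks of $p0$ and $p1$ among the samples. This takes $O(S)$ words.

A binary search on the length finds the longest stored prefix of $v$. It locates each end of the required range between two consecutive samples. Then $O(\log H)$ comparisons finish the query. ∎

### Proof of Lemma 11

Let the $x$-coordinates be $0,\ldots,P-1$, written with $w=\lceil\log P\rceil$ bits. Let $Y_d$ list the points sorted by the top $d$ bits of $x$, and then by $y$. Points with the same top $d$ bits form a *group*. Depths above $w$ are read as $w$. Only $Y_w$ is stored explicitly.

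**Links.** A *link* from depth $d$ to depth $d+e$ maps the index of a point in $Y_d$ to its index in $Y_{d+e}$. It can be evaluated in $O(1)$ time using $O(e+\log\log n)$ bits per point, as follows. Put $z=2^{e+\lceil\log\log n\rceil}$.

If $2^{w-d}\le z$, we store the new index relative to the start of the group. Otherwise we cut the groups into chunks of $z$ entries. An entry stores its next $e$ bits and its rank among the entries of its chunk with the same bits. For each of the $2^e$ values of these bits, a chunk stores the new index of its first entry with that value.

Let $h'$ be a power of two with $h\le h'\le\Lambda$ and $h'=\Theta(\sqrt{h\Lambda})$. Let $f=1+\lceil(\log n/\Lambda)^\epsilon\rceil=O(\mu)$. We store links:

1. from each multiple of $h$ to the next multiple of $h'$;
2. from each multiple of $h'$ to the next multiple of $\Lambda$;
3. for each $i\ge0$ with $\Lambda f^i<w$, from each multiple of $\Lambda f^i$ to the next one.

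The first two kinds take $O(h'/h+\Lambda/h')=O(\sqrt{\Lambda/h})$ words per point. The third takes $O(1)$ words per point for each of $O(1/\epsilon)$ values of $i$. From any multiple of $h$, we reach depth $w$ through $O(f/\epsilon)=O(\mu)$ links. The links are built one at a time by sorting.

**Queries.** The $x$-range of a rectangle splits into $O(2^h\log n)$ groups whose depths are multiples of $h$ or equal $w$. In each group, we find the $y$-range by binary search and decode its points through the links. ∎

### Proof of Lemma 12

Put $M=3\ell T$. We select one offset in each pattern, treating periodic and nonperiodic patterns separately, as is done with synchronizing sets [15].

**Anchors.** For a string $t$ of length $m<M$, let $w$ be the largest power of two with $w\le\min\{m,\ell\}$. If $w<8K$, put $q(t)=0$. Otherwise let $j$ be the largest level with $K\tau_j\le w/8$, so that $j<b$ and $r_j\le w/8$. If $Z_j(t[0..w))$ is nonempty, let $q(t)$ be its minimum.

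If it is empty, then $t[w/8..7w/8)$ lies in a level-$j$ block longer than $K\tau_j$. This block was formed as a run. So the smallest period $p$ of $t[w/8..7w/8)$ is at most $w/8$. Extend this period to a maximal fragment $t[x..y)$. Put $q(t)=x$ if $x>0$, and otherwise $q(t)=y$ if $y<m$. If all of $t$ has period $p$, let $q(t)<p$ be the start of the least rotation of $t[0..p)$.

A dictionary stores the minimum, or the period and the rotation, for each substring of $s$ whose length is a power of two in $[8K..\ell]$. As with windows, there are $O(S)$ such substrings. The period is extended by comparing $t$ with its shift. So we find $q(t)$, or learn that $t$ does not occur, in $O(1+m/\alpha)$ time.

Let $A$ consist of all positions $x+q(t)$, where $|t|<M$ and $x$ is one of the first $T$ occurrences of $t$. A query lists the $a\in A$ such that $t$ occurs at $a-q(t)$, stopping after $T$ of them. If it finds fewer than $T$, it has found all occurrences.

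**Size of $A$.** Fix a power of two $R$ and consider the lengths in $[R/2..R)$. They share the same $w$, and $R/w=O(T)$. Their positions in $A$ are $(R,T)$-fresh, so they lie in $O(T\delta)$ intervals of length $R$.

If $w<8K$, such an interval has $O(KT)$ positions. Otherwise it contains $O(KT)$ level-$j$ boundaries.

For the periodic cases, call a maximal fragment of $s$ with smallest period at most $w/8$ and length at least $3w/4$ a *stretch*. By the periodicity lemma, two stretches overlap in fewer than $w/4$ letters. So the interval meets $O(T)$ stretches. The position $x+q(t)$ is an end of a stretch, or one of the first $T+1$ starts of the least rotation in it. The latter holds because shifting a fully periodic $t$ to the left by $p$ inside its stretch gives an earlier occurrence.

Summing over $R$ gives $|A|\le\delta\cdot\mathrm{polyloglog}$.

**Computing $A$.** Traverse the parse tree from left to right. Do not expand a symbol that has already been expanded $T$ times, and enter only the first $T$ children of a run. This visits $O(gT^2)$ nodes.

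Take one of the first $T$ occurrences of a string shorter than $M$, and the deepest visited node covering it. Either this node is an atom, or the occurrence crosses the end of a visited child. In any other case there would be $T$ earlier occurrences. So the occurrence starts within distance $M+\ell$ of an end of a visited node.

We can thus generate $g\cdot\mathrm{polylog}$ pairs (substring, position) that include all the required ones. A pair is represented by a position and a length. We scan the pairs in sorted order by regenerating the list polylog times, each time selecting the next $g$ smallest distinct pairs. This yields $A$ and the dictionary above in $S\cdot\mathrm{polylog}$ time and $O(S)$ space.

**Searching in $A$.** View all strings as bit strings. A pattern has at most $W=O(T\log n)$ bits. Put $\beta=\lceil\log^{1/3}n\rceil$. For each multiple $d<W$ of $\beta$, we store an array of the positions $a\in A$ preceded by at least $d$ bits. The *string* of an entry consists of the $W$ bits of $s$ starting $d$ bits before $a$. Its *label* consists of the $\beta$ bits before that. Both are truncated at the ends of $s$, and the array is sorted by strings.

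Round the bit offset of $q(t)$ down to a multiple $d$ of $\beta$. Write $t=uv$, where $|u|<\beta$ is the remainder. In the array for $d$, we need the entries whose string begins with $v$ and whose label ends with $u$.

*The range of $v$.* We use a simple form of constant-time prefix search [2]. Build the compacted trie of the strings of the array, and put $f=\lceil(W+1)^{1/10}\rceil$. For each edge and each $i\in[0..10)$, take the first $f$ prefixes that end on the edge (below its upper node) and have length divisible by $f^i$. A static dictionary maps these prefixes to the edge.

Let $v_i$ be the longest prefix of $v$ with length divisible by $f^i$, so that $v_0=v$ and $v_{10}$ is empty. Suppose that $v$ ends on some edge, and take the largest $i$ for which $v_i$ ends on the same edge. Since $|v_i|-|v_{i+1}|<f^{i+1}$, the prefix $v_i$ is stored. So ten lookups, each verified against a string below the returned edge, find the range in $O(1+m/\alpha)$ time.

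*Filtering by $u$.* Say that an entry *matches* $u$ if its label ends with $u$. Cut the array into chunks of $2^\beta$ entries. Each chunk but the last stores, for every $u$, the first matching entry after the chunk. This takes $O(1)$ words per entry.

Each chunk also stores, for every $u$ and every dyadic interval of the chunk that contains a match, the first and last match in that interval. There are $O(\beta^2)$ keys per entry, and keys and values have $O(\beta)$ bits. Perfect hashing [9] stores them in $O(\beta^3)=O(\log n)$ bits per entry with $O(1)$ lookup time. Its parameters are found deterministically, within this space, by exhaustive search in $2^{O(\beta)}$ time per chunk.

One match in a range can now be found in $O(1)$ time. A single entry is checked directly. For a longer range inside one chunk, take the smallest dyadic interval containing it, and check the last match of its left half and the first match of its right half. For a range spanning several chunks, check the last match of its first chunk and the first match after that chunk. Recursing on both sides of each match lists $k$ matches in $O(1+k)$ time.

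**Space and time.** There are $\log^{2/3+o(1)}n$ arrays. Each has at most $|A|$ entries and uses $\log^{1/10+o(1)}n$ words per entry. The total is
$$\delta\log^{23/30+o(1)}n=O(\delta\log^{4/5}n)=O(S).$$
The construction time is $S\cdot2^{O(\beta)}=O(N)$. ∎
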